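# Curved Quantum Minkowski Geometry: $SO_{q,r}(3,1)$ Frames and Black Hole Spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study which solutions of Einstein's equations can be deformed so that their frames transform under the quantum Lorentz group with dilatations, with $r\neq1$, and their forms obey the exterior algebra of quantum Minkowski space. No symmetry of the spacetime is assumed, and its parameters may be noncommutative.

Such a solution is nowhere of Petrov type I or II. If the metric is central, the Weyl tensor is of type D or zero on a dense open set, so gravitational waves are excluded. The dilatations can never be removed.

Conversely, we give an explicit associative deformation, to all orders and with central metric, of every Plebański–Demiański spacetime. This includes the rotating Kerr–NUT–(anti-)de Sitter black holes.

## 1 Introduction

One reason to deform Minkowski space is the hope of deforming gravity with it, and quantum orthogonal planes are natural local models for such a theory. Aschieri, Castellani and Scarfone [1] derived their differential calculi from the inhomogeneous groups $ISO_{q,r}(N)$, and found a Lorentzian real form of the calculus at $|r|=1$. The parameters $q$ describe a twist. The parameter $r$ makes the braiding non-involutive, and brings dilatations with it.

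Deformations of gravity with involutive braiding are well developed. Castellani gauged the twisted Poincaré group [2], and a theory of this kind was shown to reproduce ordinary general relativity [3]. Gravity with twisted diffeomorphisms [4] has black hole solutions [5]. For $r\neq1$, frames and connections have been built on the quantum plane itself, where the curvature vanishes [6]. To our knowledge it was not known whether any curved Lorentzian solution of Einstein's equations survives at $r\ne1$.

The closest general results concern the first order of a deformation. Hawkins showed that deforming a compact Riemannian manifold, together with its forms and volume, requires commuting local Killing vectors [7]. Beggs and Majid showed that centrality of a quantum metric strongly restricts its classical limit, and that the rotationally invariant quantization of the Schwarzschild metric has a nonassociative calculus [8]. These works do not involve a quantum structure group.

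Here we treat the four-dimensional vacuum equations, with any cosmological constant, using quantum frame bundles [9]. There are two main results.

* An Einstein spacetime with $SO_{q,r}(3,1)$ frames, $r\neq1$, is nowhere of type I or II. If its metric is central, it is of type D or of constant curvature on a dense open set (Theorem 4.1). Only the classical field equations are used, so this constrains every deformed field equation that has them as its limit.
* Every Plebański–Demiański metric, the generic Einstein metric of type D, does admit such a deformation (Theorem 5.1).

Thus $r\neq1$ removes the generic solutions of general relativity and keeps the rotating black holes.

Our deformations are formal power series, and we do not propose quantum corrections to the field equations. Types III and N are excluded only for central metrics. Theorem 5.1 does not cover degenerate limits of the Plebański–Demiański coordinates, such as Schwarzschild.

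In Section 2 we define quantum spacetimes and take their classical limit. Section 3 describes how curvature changes along Hamiltonian flows, and Section 4 deduces the restriction to type D. The deformed black holes are constructed in Section 5. Three lemmas of spinor algebra are proved in Appendix A.

## 2 Quantum frame bundles for the Lorentz group with dilatations

Let $G=SO_0(3,1)\times\mathbf R_+$ and $\mathfrak g=so(3,1)\oplus\mathbf R\mathbf 1$. Let $V$ be the space of covectors, with basis $e^a$ and Minkowski metric $\eta$. The dilatation $\mathbf 1$ acts on $V$ as the identity, and its eigenvalue on a tensor is called the *weight*. We have
$$V_{\mathbf C}=S\otimes S',\qquad \mathfrak g_{\mathbf C}=sl(S)\oplus sl(S')\oplus\mathbf C\mathbf 1 ,$$
and we write $(j,k)$ for $\mathrm{Sym}^jS\otimes \mathrm{Sym}^kS'$. With the standard basis $h,J_\pm$ of $sl(S)$ put
$$t_L=\tfrac12h\otimes h+J_+\otimes J_-+J_-\otimes J_+ .$$
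Primed generators define $t_R$ in the same way. For $\Upsilon\in V$ define $\hat\Upsilon_a\in\mathfrak g$ by
$$\hat\Upsilon_a\theta_b=\Upsilon_a\theta_b+\Upsilon_b\theta_a-\eta_{ab}\,\Upsilon\!\cdot\!\theta . \tag{2.1}$$

**The quantum group.** Let $\mathcal H$ be the Hopf subalgebra of $ISO_{q,r}(4)$ generated by the rotations $T^a{}_b$ and the dilatations $v^{\pm1}$ of [1], with the quantum determinant of $T$ set to one. We take $r=e^{i\hbar}$ and $q_{AB}=1+O(\hbar)$, with $\hbar$ formal. We use two standard facts [10].

* The parameters $q$ enter through a twist. Hence the comodules of $\mathcal H$ form the same monoidal category as the comodules of $SL_r(2)\times SL_r(2)$ of integer total spin, graded by an integer weight.
* The classical limit of $\mathcal H$ is given by a tensor $\varrho\in\wedge^2\mathfrak g_{\mathbf C}$. Its Schouten square is a nonzero multiple of the Cartan trivector of $so(3,1)$ for the trace form.

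The space $V$ deforms to the comodule with matrix $v^{-1}T$. Let $\Lambda$ be its tensor algebra modulo the summands $(2,2)$ and $(0,0)$ of $V\otimes V$. Up to the twist, these are the relations $dx\wedge dx=-r\hat R\,dx\wedge dx$ of Table 3 in [1].

**Quantum spacetimes.** A *family of spacetimes* is a manifold $\mathcal M$ with a four-dimensional foliation and a smooth, oriented and time-oriented Lorentz metric $g$ on the leaves. Forms, tensors and $d$ refer to the leaves.

Let $P\to\mathcal M$ be the $G$-bundle of conformal frames. Tensors are equivariant functions on $P$. In particular $g_{ab}=\sigma^2\eta_{ab}$, where $\sigma>0$ has weight one. An equivariant $\mathfrak g$-valued function is identified with the vertical vector field that acts on tensors algebraically.

A *quantum spacetime* over $\mathcal M$ consists of:

1. a right $\mathcal H$-comodule algebra $\mathcal B$, which is a formal deformation, by bidifferential operators, of the $G$-finite functions on $P$;
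2. a differential and a compatible conjugation on the algebra $\Omega=\mathcal B\,\square_{\mathcal H}\Lambda$ of equivariant elements of $\mathcal B\otimes\Lambda$, deforming $d$ and complex conjugation.

We write $\mathcal A=\Omega^0$. The quantum spacetime is *Einstein* if $\mathrm{Ric}$ is a constant multiple of $g$ on each leaf.

**Note 2.1:** A single spacetime is the case of one leaf. Transverse coordinates are parameters of the solution, and they need not be central. This allows for noncommuting coefficients in the fields, as in [2].

**Note 2.2:** The metric is *central* if it is the limit of an element of $\Omega^1\otimes_{\mathcal A}\Omega^1$ commuting with $\mathcal A$. This is necessary for the inverse metric to be a bimodule map [8].

**Note 2.3:** For $r=1$ every metric would qualify, since one can twist the fibres of $P$ and leave $\Omega$ classical.

**Proposition 2.1:** *A quantum spacetime determines a real $G$-invariant bivector $\{\,,\}$ on $P$ with the following properties. Write $X_u=\{u,\cdot\}$.*

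*(a) We have $[X_u,X_{u'}]=X_{\{u,u'\}}+\mathrm{Jac}(u,u')$. Here $\mathrm{Jac}(u,u')$ vanishes if $u$ is annihilated by $so(3,1)$, and for any 1-form $\theta$*
$$\mathrm{Jac}(\theta_a,\theta_b)=-\kappa\,[\hat\theta_a,\hat\theta_b],\qquad \kappa\neq0\text{ a real constant}. \tag{2.2}$$

*(b) The exterior derivative is a derivation of the bracket $\{\alpha_Ie^I,\beta_Je^J\}=\{\alpha_I,\beta_J\}e^Ie^J$ on forms.*

*Proof:* Commutators divided by $i\hbar$ give Poisson brackets on $P$ and on $\wedge V$. The second is the image of $\varrho$. On equivariant functions the action of $\mathfrak g$ on $\wedge V$ can be replaced by its action on $P$. So the bracket of forms is induced by the Poisson bivector of $P$ plus the image of $\varrho$.

The action of $G$ on $P$ is a Poisson action. Hence this sum is $G$-invariant, and its Jacobiator is the image of the Schouten square of $\varrho$, up to a nonzero factor [11]. On $\theta_a,\theta_b$ the Cartan trivector gives a nonzero multiple of $[\theta\wedge e_a,\theta\wedge e_b]=[\hat\theta_a,\hat\theta_b]$. This proves (a), apart from reality. The Leibniz rule applied to a commutator gives (b).

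Since $\Omega$ has a conjugation, the imaginary part of the bivector induces the zero bracket on forms. Testing it on functions and 1-forms shows that it is vertical, and that it annihilates every $\theta\otimes\theta$. It vanishes by Lemma A.1. Q.E.D.

Below, $f$ always denotes a function on $\mathcal M$. A tensor $\Xi$ is called *central* if $\{f,\Xi\}=0$ for all $f$. Then $X_\Xi$ is vertical, and we write
$$X_\Xi=\sum_i\Xi^i\otimes M_i,\quad M_i\in\mathfrak g,\qquad\text{meaning}\qquad \{\Xi,u\}=\sum_i\Xi^i\,M_iu .$$
If the metric is central, so is $\sigma$.

## 3 Hamiltonian flows and curvature

Let $\nabla_a$ be the horizontal vector fields of the Levi-Civita connection. Thus $\nabla_a\sigma=0$, $d=e^a\nabla_a$ and $[\nabla_a,\nabla_b]=R_{ab}$. For a 2-tensor $E$ put
$$(\partial E)_{ab}=(\widehat{E_{a\bullet}})_b-(\widehat{E_{b\bullet}})_a .$$

From now on $W$ is the self-dual Weyl spinor. It has weight two, and we regard it as a quartic polynomial in $\zeta\in S$. Its Petrov type is I, II, D, III or N when its roots have multiplicities $1111$, $211$, $22$, $31$ or $4$. For a quartic $w$ and $\theta=\mu\otimes\nu$ put $\theta\lrcorner w=(\partial_\mu w)\,\nu$, and extend linearly in $\theta$.

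We recall four classical facts [12].

* **(C1)** A $\mathfrak g$-valued 1-form $A_a$ such that $A_a\theta_b$ is symmetric for all $\theta$ equals $\hat\Upsilon_a$ for a unique $\Upsilon$.
* **(C2)** Adding $\hat\Upsilon$ to a torsion-free conformal connection $\nabla$ adds $\partial(\nabla\Upsilon)+[\hat\Upsilon_a,\hat\Upsilon_b]$ to its curvature. Moreover $[\hat\Upsilon_a,\hat\Upsilon_b]=\partial(\Upsilon\otimes\Upsilon-\frac12|\Upsilon|^2\eta)_{ab}$.
* **(C3)** The curvature is uniquely a Weyl tensor plus $\partial E$. A metric is Einstein exactly when $E$ is proportional to $\eta$.
* **(C4)** An Einstein metric has $e^a\lrcorner\nabla_aW=0$. For any $\Upsilon$ we have $e^a\lrcorner\hat\Upsilon_aW=-\Upsilon\lrcorner W$.

Let $\psi$ be a composition of local flows of real fields $X_f$. By Proposition 2.1(a) it preserves the bracket, and it commutes with $G$. Pulling back by $\psi$ gives a new geometry $d^\psi,\nabla^\psi,W^\psi$ on the same $P$, with the same bracket. It is Einstein if the original one is. The main point of this section is that its curvature at a point is a polynomial in four parameters.

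**Theorem 3.1:** *There are 1-forms $\theta,\Upsilon$, depending on $\psi$, such that*
$$\nabla^\psi_a=\nabla'_a+\hat\Upsilon_a,\qquad \nabla'_a=\nabla_a+X_{\theta_a},\qquad \nabla'_a\theta_b=\nabla_b\theta_a . \tag{3.1}$$
*At any point $p$, the values $\theta(p)$ fill a neighbourhood of $0$. There is a central tensor $\Phi$, of type $(3,1)$ and weight one, with*
$$W^\psi=W+\Phi(\theta),\qquad \Phi(\mu\otimes\nu)(\zeta)=\langle\mu,\zeta\rangle\,\Phi(\zeta;\nu). \tag{3.2}$$
*The divergence $C(\theta)=e^a\lrcorner\nabla'_aW^\psi$ at $p$ is a polynomial in $\theta(p)$. Its degree is at most two, with quadratic part $e^a\lrcorner\{\theta_a,\Phi\}(\theta)$. If $\Phi=0$ near $p$, it has degree at most one, with linear part $e^a\lrcorner\{\theta_a,W\}$.*

*Proof:* Let $\Pi_a$ be the Lie derivative of the bivector along $\nabla_a$, so that
$$[\nabla_a,X_u]=X_{\nabla_au}+\Pi_a(u,\cdot).$$
Proposition 2.1(b) gives $\Pi_a(f,f')=0$, and shows that $\Pi_a(f,\beta_b)$ is symmetric in $a,b$ for every 1-form $\beta$. By (C1),
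$$\Pi_a(f,\cdot)=\widehat{\Upsilon(f)}_a , \tag{3.3}$$
where $\Upsilon(f)$ is linear in the full differential of $f$ on $\mathcal M$.

For the flow $\psi_s$ of $X_f$, integrating $[X_f,\nabla_a]$ gives the first two equations of (3.1), with
$$\theta=-\int_0^s\psi_{s'}^*df\,ds',\qquad \Upsilon=-\int_0^s\psi_{s'}^*\Upsilon(f)\,ds' .$$
Thus $d^{\psi_s}=d+\{\theta,\cdot\}$, and $\dot\theta=-d^{\psi_s}f$. The derivative of $d\theta+\frac12\{\theta,\theta\}$ is therefore $-(d^{\psi_s})^2f=0$. So this 2-form vanishes, which is the last equation of (3.1).

Applying a further flow to the new geometry adds the corresponding forms $\theta$ and $\Upsilon$. This proves (3.1) in general. Four functions with independent $df$ at $p$ give a neighbourhood of $0$.

Now extend $\nabla$ to a connection in all directions of $\mathcal M$, and let $\Pi^v\in V\otimes\wedge^2\mathfrak g$ be the vertical part of $\Pi$. By (3.1) and Proposition 2.1(a), the curvature of $\nabla'$ is
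$$R'_{ab}=R_{ab}+\Pi_a(\theta_b,\cdot)-\Pi_b(\theta_a,\cdot)+\mathrm{Jac}(\theta_a,\theta_b).$$
The horizontal terms cancel, because (2.1) is symmetric in $a,b$. Using (3.3), (2.2) and (C2) we get
$$R'=R+R_1(\theta)-\partial E-\kappa\,\partial\big(\theta\otimes\theta-\tfrac12|\theta|^2\eta\big). \tag{3.4}$$
Here $R_1(\theta)_{ab}=\Pi^v_a(\theta_b,\cdot)-\Pi^v_b(\theta_a,\cdot)$ is algebraic and linear in $\theta$. The tensor $E_{a\bullet}$ is obtained by applying the map $\Upsilon(\cdot)$ to the covariant differential of $\theta_a$.

By (C2) and (C3), only $R_1$ changes the Weyl tensor. So $W^\psi=W+\Phi(\theta)$, where $\Phi\in V\otimes(4,0)=(5,1)\oplus(3,1)$ is an equivariant linear image of $\Pi^v$. Since $V\otimes\wedge^2\mathfrak g$ contains no $(5,1)$, the tensor $\Phi$ has type $(3,1)$.

Apply (3.2) to the geometry pulled back by $\psi$, and then to the composite flow. As the forms $\theta$ add, we find $\Phi^\psi=\Phi$. Hence $\Phi$ is central.

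Finally, (3.2) gives $\{W,f\}=\Phi(df)$. So $X_W-\Phi(e^c)\nabla_c$ is vertical, and $\{\theta_a,W\}$ equals $-\Phi(\nabla_\bullet\theta_a)$ plus a term algebraic and linear in $\theta$. On the other hand,
$$\nabla'_a(\Phi(\theta))=(\nabla_a\Phi)(\theta)+\{\theta_a,\Phi\}(\theta)+\Phi(\nabla_\bullet\theta_a).$$
The derivatives of $\theta$ cancel in the sum, which gives the statements on $C$. Q.E.D.

In the rest of this section the quantum spacetime is Einstein. Then (C4) gives
$$C(\theta)=\Upsilon\lrcorner\big(W+\Phi(\theta)\big). \tag{3.5}$$
Solving such an equation for $\Upsilon$ is a classical way to recover an Einstein metric from its conformal class [13].

**Theorem 3.2:** *Suppose that, on an open set, the metric is central or $W$ is of type I, II or D. Then $\Upsilon=Z\theta$ there, for a central tensor $Z\in\mathrm{End}\,V$. For a central metric $Z=X_{\log\sigma}$.*

*Proof:* If $\sigma$ is central, then $\psi^*\sigma=\sigma$, and $X_{\log\sigma}$ is central and vertical. The equation $\nabla^\psi_a\log\sigma=0$ reads $\Upsilon_a=\{\log\sigma,\theta_a\}$, as claimed.

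In the other case, fix $p$. The map $\Upsilon\mapsto\Upsilon\lrcorner w$ is injective unless $w$ is a fourth power, where $0$ counts as a fourth power. By Lemma A.3, the complex $\theta$ for which $W+\Phi(\theta)$ is a fourth power form a set of codimension at least two.

Equation (3.5) is solvable for all small real $\theta$. It is therefore uniquely solvable outside that set, and the solution is a regular function of $\theta$. Hence $\Upsilon$ is a polynomial in $\theta$.

If $\Phi(p)\neq0$, the generic $\Phi(\theta)$ is not a fourth power, and comparing top degrees in (3.5) gives $\deg\Upsilon\le1$. If $\Phi(p)=0$, it stays zero along all Hamiltonian flows, since it is central. The quadratic part of $C$ may then come from $X_\Phi(p)$, but $X_\Phi(p)$ vanishes if $\Phi=0$ near $p$. So $\deg\Upsilon\le1$ on the dense set of points where $\Phi(p)\ne0$ or $\Phi$ vanishes identically nearby. The Taylor coefficients of $\Upsilon$ at $\theta=0$ depend smoothly on $p$, so this holds everywhere.

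As $\Upsilon(0)=0$, we have $\Upsilon=Z\theta$. The composition argument used for $\Phi$ gives $Z^\psi=Z$. Q.E.D.

**Theorem 3.3:** *Under the hypotheses of Theorem 3.2, $Z$ takes values in $\mathfrak g$. Write $Z=Z_++Z_-+\delta\mathbf 1$, with $Z_+\in sl(S)$ and $Z_-$ its conjugate. There are functions $\alpha$ and $\gamma$ such that*
$$X_Z=Z\otimes Z+\alpha\,t_L+\bar\alpha\,t_R+\gamma\,\mathbf 1\otimes\mathbf 1,\qquad \gamma+\mathrm{Re}\,\alpha=-\kappa . \tag{3.6}$$
*Moreover*
$$\{W,\log\sigma\}=-ZW,\qquad\{\Phi,\log\sigma\}=-Z\Phi . \tag{3.7}$$

*Proof:* We now have $\Upsilon(f)=Z\,df$, so $E_{a\bullet}=Z\nabla_\bullet\theta_a$ in (3.4). Also, by (3.1),
$$\nabla'_a\Upsilon=(\nabla_aZ)\theta+\{\theta_a,Z\}\theta+Z\nabla_\bullet\theta_a .$$
When we pass from $R'$ to $R^\psi$ by (C2), the derivatives of $\theta$ cancel. So $R^\psi(p)$ is a quadratic polynomial in $\theta(p)$. Its quadratic part is $\partial Q$, where, with $X_Z=\sum Z^i\otimes M_i$,
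$$Q=-\sum_iM_i\theta\otimes Z^i\theta+Z\theta\otimes Z\theta-\kappa\,\theta\otimes\theta\pmod\eta . \tag{3.8}$$
All these geometries are Einstein. By (C3), $Q$ is a multiple of $\eta$ for every $\theta$.

Take $\theta$ null and contract (3.8) twice with $\theta$. Since $\theta\cdot M_i\theta=0$, we get $(\theta\cdot Z\theta)^2=0$. Thus $Z\in\mathfrak g$, and $X_Z\in\mathfrak g\otimes\mathfrak g$. Lemma A.1 and reality now give (3.6).

For (3.7), consider the $G$-invariant vector field $Y=X_{\log\sigma}-Z$. By (3.3),
$$[\nabla_a,X_{\log\sigma}]f=-\Pi_a(f,\log\sigma)=-(Z\,df)_a=[\nabla_a,Z]f .$$
So $Y$ commutes with $d$ on functions, and hence on all forms. Its flow consists of conformal maps between leaves, so $YW=0$.

The field $X_{\log\sigma}$ preserves the bracket by Proposition 2.1(a). The field $Z$ does so too, because the tensor $X_Z$ in (3.6) is symmetric. Thus $Y$ preserves the bracket, $d$ and $W$. Since $\{W,f\}=\Phi(df)$, it also preserves $\Phi$. Q.E.D.

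## 4 Einstein quantum spacetimes and Petrov type D

**Theorem 4.1:** *Let a quantum spacetime be Einstein.*

*(i) The Weyl tensor is nowhere of type I or II.*

*(ii) If the metric is central, the Weyl tensor is of type D or zero on a dense open subset of $\mathcal M$. It is nowhere of type III, and can be of type N only on a nowhere dense set.*

*(iii) The field $X_{\log\sigma}$ does not vanish on any open set. In particular, the structure group cannot be reduced to $SO_{q,r}(3,1)$ acting on orthonormal frames.*

*Proof:* If $X_{\log\sigma}=0$ on an open set, then $Z=0$ there, and (3.6) gives $\kappa=0$. A reduction to orthonormal frames would make $X_{\log\sigma}$ vanish. This proves (iii).

For (i) and (ii), we work on an open set where Theorem 3.3 holds and $W\ne0$. It suffices to show that $W$ has type D on a dense open subset. Indeed, squares of quadratic polynomials form a closed set, consisting of types D and N and zero.

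By (3.6), for constant $M\in sl(S)$,
$$X_{\mathrm{tr}(MZ_+)}=\mathrm{tr}(MZ_+)\,Z+\alpha M,\qquad X_\delta=\delta Z+\gamma\mathbf 1 . \tag{4.1}$$

**Step 1: $\Phi=0$.** Suppose $\Phi\neq0$ at some point. Since $\Phi$ is central and $\delta$ is a function on $\mathcal M$, we have $X_\delta\Phi=0$. If $\alpha=\delta=0$ at the point, this reads $\kappa\Phi=0$, which is absurd. So it is enough to prove $\alpha=\delta=0$.

The quadratic part of (3.5) says that $X_\Phi+\Phi\otimes Z$ satisfies the equation of Lemma A.2(b). Its component along $\mathbf 1$ is given by (3.7). Hence
$$X_\Phi=-\Phi\otimes Z+t_L\Psi-t_R\Psi+3\Psi\otimes\mathbf 1,\qquad 3\Psi=-(Z_++Z_-)\Phi . \tag{4.2}$$
Compare the two ways of computing the bracket of $\Phi$ with $Z$, from (4.1) and from (4.2). For $M\in sl(S)$ and $M'\in sl(S')$ we get
$$\begin{aligned}\mathrm{tr}(MZ_+)\,Z\Phi+\alpha M\Phi+[Z_+,M]\Psi&=0,\\ \mathrm{tr}(M'Z_-)\,Z\Phi+\bar\alpha M'\Phi-[Z_-,M']\Psi&=0 .\end{aligned} \tag{4.3}$$
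There are three cases.

*(a) $Z_+=zh$ and $Z_-=\bar zh'$, with $z\neq0$.* Take a nonzero component of $\Phi$ on which $h=j\in\{\pm1,\pm3\}$ and $h'=j'=\pm1$. Put $k=zj+\bar zj'$. On this component $\Psi=-\frac k3\Phi$ and $Z\Phi=(k+\delta)\Phi$.

Choose for $M$ and $M'$ the root vectors that move $j$ and $j'$ towards the opposite sign. They do not annihilate the component, so (4.3) gives
$$\alpha j=-\tfrac23\,z\,|j|\,k,\qquad \bar\alpha j'=\tfrac23\,\bar z\,k .$$
The choices $M=h$ and $M'=h'$ give $2z(k+\delta)=-\alpha j$ and $2\bar z(k+\delta)=-\bar\alpha j'$. Therefore
$$k+\delta=\tfrac13|j|k=-\tfrac13k .$$
So $k=0$, and $\alpha=\delta=0$.

*(b) $Z_+=J_+$ and $Z_-=J'_+$.* Take the components of $\Phi$ with smallest $j+j'$. The tensor $\Psi$ has no component there. The choice $M=h$ gives $\alpha=0$, since $j$ is odd. Then $M=J_-$ gives $\delta=0$.

*(c) $Z_+=0$.* Equation (4.3) gives $\alpha=0$. By (4.2), $\{\Phi,\Phi\}=-\delta\,\Phi\otimes\Phi$. This tensor must be antisymmetric, so $\delta=0$.

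**Step 2: $W$ is an eigenvector of $Z_+$.** By Step 1, $W$ is central. The linear part of (3.5) and Lemma A.2(a) show that the $sl(S')$ component of $X_W$ is $-W\otimes Z_-$. Its component along $\mathbf 1$ is $-ZW$, by (3.7).

The conjugate spinor $\bar W$ has weight two and is annihilated by $sl(S)$. So
$$\{W,\bar W\}=-W\otimes Z_-\bar W-2\,ZW\otimes\bar W .$$
Complex conjugation gives $\{\bar W,W\}$, and the two must add up to zero:
$$3\,Z_+W\otimes\bar W+3\,W\otimes Z_-\bar W+8\delta\,W\otimes\bar W=0 .$$
Hence
$$Z_+W=\lambda W,\qquad 3(\lambda+\bar\lambda)+8\delta=0 . \tag{4.4}$$

**Step 3: $Z_+$ is generically semisimple and nonzero.** Suppose $\mathrm{tr}\,Z_+^2=0$ on an open set. Its Hamiltonian field there is $2\alpha Z_+$, so $\alpha=0$ wherever $Z_+\ne0$. On the interior of the zero set of $Z_+$, (4.1) also gives $\alpha=0$. Thus $\alpha=0$ throughout, and $\gamma=-\kappa$.

As $Z_+$ is nilpotent, (4.4) gives $\lambda=0$ and $\delta=0$ identically. But then $0=X_\delta=-\kappa\mathbf 1$, a contradiction.

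**Step 4: type D.** On a dense open set we can now write locally $Z_+=zh$ with $z\neq0$. Then $\lambda=jz$, where $j\in\{0,\pm2,\pm4\}$ is locally constant. Equation (4.1) gives $X_z=zZ+\frac12\alpha h$.

Take the Hamiltonian field of the identity $3j(z+\bar z)+8\delta=0$. The terms in $Z$ cancel, leaving
$$\tfrac32\,j\,(\alpha h+\bar\alpha h')+8\gamma\,\mathbf 1=0 .$$
If $j\ne0$, then $\alpha=\gamma=0$, contradicting $\kappa\neq0$. So $hW=0$. This means that $W$ is a multiple of $\zeta_0^2\zeta_1^2$, which is type D. Q.E.D.

**Note 4.1:** Only $\kappa\neq0$ was used, and not its sign. The theorem therefore holds also for the quantum Lorentz groups with $r$ real.

## 5 Calculus on the quantum Plebański–Demiański spacetimes

In null coordinates the Plebański–Demiański metric [14] is
$$g=\frac1{(1-\epsilon xy)^2}\left[\frac{\mathcal Q\,(d\tau+y^2d\phi)^2-\mathcal P\,(d\tau-x^2d\phi)^2}{x^2+y^2}-2\,dx\,(d\tau+y^2d\phi)-\frac{x^2+y^2}{\mathcal P}\,dy^2\right], \tag{5.1}$$
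with $\mathcal Q=\mathcal Q(x)$ and $\mathcal P=\mathcal P(y)$. It is Einstein when
$$\mathcal Q=k(x^2)-2Mx-2\epsilon Nx^3,\qquad \mathcal P=k(-y^2)+2Ny+2\epsilon My^3 , \tag{5.2}$$
for constants $M,N,\epsilon$ and any polynomial $k$ of degree at most two. The case $\epsilon=0$ is Kerr–NUT–(A)dS. The Kerr metric has $\epsilon=N=0$, $k(s)=a^2+s$ and $y=a\cos\vartheta$.

**Theorem 5.1:** *Let $\mathcal Q,\mathcal P$ be smooth. Let $U$ be a relatively compact open subset of the coordinate region where $x^2+y^2>0$, $\mathcal P>0$ and $\epsilon xy\ne1$. Then $(U,g)$ is a leaf of a quantum spacetime with central metric and two transverse parameters. If (5.2) holds, this quantum spacetime is Einstein.*

The region may cross the horizons $\mathcal Q=0$. The proof occupies the rest of this section.

**Functions.** Rescaling the coordinates preserves the form of (5.1) and (5.2), so we may assume $|x|<1$. Put
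$$x=\tanh z_1,\qquad y=\tan z_2,\qquad \tau=t_2-\tfrac12t_1,\qquad \phi=t_2+\tfrac12t_1,\qquad w=z_1+iz_2,$$
$$\xi_1=\tfrac12\cosh2z_1,\qquad \xi_2=\tfrac12\cos2z_2,\qquad \Delta=\sinh w\,\sinh\bar w=\xi_1-\xi_2>0 .$$
Let $\mathcal M$ be $U$ times a small neighbourhood of $0$ with coordinates $c_1,c_2$. Let $\mathcal A=C^\infty(\mathcal M)[[\hbar]]$, with the Moyal product $[c_j,t_k]=i\hbar\delta_{jk}$. Functions of $z_1,z_2$ are central in $\mathcal A$. Shifts of $w$ or $\bar w$ by $\pm i\hbar$, defined by Taylor series, are automorphisms of $\mathcal A$.

**Frames.** We use the dynamical, or face, form of $SL_r(2)$ [15]. Let $\mathcal S$ be the $\mathcal A$-bimodule with left basis $s_\pm$ and
$$s_\pm F(w,\bar w)=F(w\pm i\hbar,\bar w)\,s_\pm .$$
Put $a_\pm=\big(\sinh(w\pm i\hbar)/\sinh w\big)^{1/2}=1+O(\hbar)$. Define bimodule maps $\cup:\mathcal A\to\mathcal S\otimes\mathcal S$ and $\cap:\mathcal S\otimes\mathcal S\to\mathcal A$ by
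$$\cup(1)=a_+s_+s_--a_-s_-s_+,\qquad \cap(s_+s_-)=-a_+,\qquad \cap(s_-s_+)=a_-,\qquad \cap(s_\pm s_\pm)=0 .$$
The identity $a_\pm(w)\,a_\mp(w\pm i\hbar)=1$ gives both zigzag relations. Also $\cap\circ\cup=-a_+^2-a_-^2=-(r+r^{-1})$.

These are the Temperley–Lieb relations, which present the monoidal category of $SL_r(2)$-comodules [16]. Define $\mathcal S'$, $s'_\pm$ and $a'_\pm$ likewise, with $\bar w$ in place of $w$. The two systems commute. Send the characters of the dilatations to the trivial bimodule $\mathcal A$.

We obtain a monoidal functor $\mathcal F$ from $\mathcal H$-comodules to $\mathcal A$-bimodules. By Tannakian reconstruction [17], the sum $\mathcal B=\bigoplus_L\mathcal F(L)\otimes L^*$ over the simple comodules is a comodule algebra with $\mathcal B\,\square\,L=\mathcal F(L)$. At $\hbar=0$ the maps $\cup,\cap$ are the constant $\varepsilon$-tensors. So $\mathcal B$ deforms the functions on $P=\mathcal M\times G$, and $\Omega=\mathcal F(\Lambda)$.

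**Commutations.** The algebra $\Omega$ is generated over $\mathcal A$ by $e_{jk}=s_js'_k$, with $j,k=\pm$. Its relations are $\ker\cap\otimes\ker\cap'$ and $\cup\otimes\cup'$. The kernel of $\cap$ is spanned by $s_\pm s_\pm$ and $a_-s_+s_-+a_+s_-s_+$. Set
$$(n,l,m,\bar m)=\Delta^{-1/4}\,(e_{++},e_{--},e_{+-},e_{-+})\,\Delta^{-1/4},\qquad \Delta_{jk}=\Delta(w+ji\hbar,\bar w+ki\hbar).$$
Then $a_ja'_k=(\Delta_{jk}/\Delta)^{1/2}$ and $\Delta_{++}\Delta_{--}=\Delta_{+-}\Delta_{-+}$.

Four of the ten relations say that the generators square to zero. Four more have the form
$$a'_-\,e_{j+}e_{j-}+a'_+\,e_{j-}e_{j+}=0\qquad\text{or}\qquad a_-\,e_{+k}e_{-k}+a_+\,e_{-k}e_{+k}=0 .$$
The factors $\Delta^{-1/4}$ absorb their coefficients, so $n,l$ anticommute with $m,\bar m$. The remaining relation from $\ker\cap\otimes\ker\cap'$ becomes $nl+ln+m\bar m+\bar mm=0$. The last relation says that the wedge product annihilates
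$$g_0=(\cup\otimes\cup')(1)=\Delta_{++}\,n\otimes l+\Delta_{--}\,l\otimes n-\Delta_{+-}\,m\otimes\bar m-\Delta_{-+}\,\bar m\otimes m . \tag{5.3}$$

Write $F^\pm=F(z_1\pm i\hbar/2)$ for a function of $z_1$, and $F^\pm=F(z_2\pm\hbar/2)$ for a function of $z_2$. Add $\xi_1+\xi_2$ times the previous relation to the last one, and use
$$\xi_1(z_1\pm i\hbar)+\xi_1=2\cos\hbar\;\xi_1^\pm,\qquad \xi_2(z_2\pm\hbar)+\xi_2=2\cos\hbar\;\xi_2^\pm .$$
This gives the presentation of Table 1. The conjugation listed there preserves all the relations.

**Table 1: the algebra of forms**

| | Relations |
|---|---|
| Functions | $[c_j,t_k]=i\hbar\,\delta_{jk}$; the forms $n,l,m,\bar m$ commute with $c_j,t_j$ |
| Shifts of $z_1$ | $nF=F(z_1+i\hbar,z_2)\,n,\quad lF=F(z_1-i\hbar,z_2)\,l$ |
| Shifts of $z_2$ | $mF=F(z_1,z_2+\hbar)\,m,\quad \bar mF=F(z_1,z_2-\hbar)\,\bar m$ |
| Products | $n^2=l^2=m^2=\bar m^2=0$; $\ n,l$ anticommute with $m,\bar m$ |
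| (R0) | $nl+ln+m\bar m+\bar mm=0$ |
| (R1) | $\xi_1^+\,nl+\xi_1^-\,ln+\xi_2^+\,m\bar m+\xi_2^-\,\bar mm=0$ |
| Conjugation | real coordinates, $\ n^*=n,\ l^*=l,\ m^*=\bar m$ |

**Exterior derivative.** As in the frame formalism of [6, 18], the calculus will be inner. Put
$$A=\frac{\mathcal Q}{2(1-x^2)^2}+c_1+c_2\xi_1,\qquad B=\frac{\mathcal P}{2(1+y^2)^2}+c_1+c_2\xi_2 ,$$
and take $c_1,c_2$ small enough that $B>0$. Define the hermitian 1-form $\Theta$ and the derivation $d$ by
$$\Theta=A^+n+l+\sqrt{B^+}\,m+\sqrt{B^-}\,\bar m,\qquad d=\frac1{i\hbar}\,[\Theta,\,\cdot\,] ,$$
where the commutator is graded. This is well defined because $\Omega$ is graded commutative at $\hbar=0$, and $d$ is compatible with the conjugation. We have $dc_j=0$ and $dt_j=\partial\Theta/\partial c_j$. At $\hbar=0$,
$$dz_1=An-l,\qquad dz_2=-i\sqrt B\,(m-\bar m),\qquad dt_1=n+\frac{m+\bar m}{2\sqrt B},\qquad dt_2=\xi_1n+\xi_2\frac{m+\bar m}{2\sqrt B}. \tag{5.4}$$
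These four forms are a basis, since $\Delta>0$. So the forms $df$ generate $\Omega$ over $\mathcal A$.

Table 1 gives
$$\Theta^2=A^+nl+A^-ln+B^+m\bar m+B^-\bar mm .$$
The coefficients of $c_1$ and $c_2$ here are exactly the relations (R0) and (R1). Thus $\Theta^2$ does not depend on $c_j$ or $t_j$. It does not shift $z_1,z_2$ either, so it commutes with $\mathcal A$.

Since $\Theta^2$ also commutes with $\Theta$, it commutes with every $df$, and is therefore central in $\Omega$. Hence $d^2=(i\hbar)^{-2}[\Theta^2,\,\cdot\,]=0$. By (5.4), the classical limit of $(\Omega,d)$ is the de Rham complex along the leaves $c=\text{const}$.

**The metric.** The element (5.3) commutes with $\mathcal A$. Its classical limit $2\Delta(nl-m\bar m)$ is Lorentzian, and $P$ is its bundle of conformal frames. Solving (5.4) for the tetrad gives
$$g_0=\frac{2A}\Delta\,(dt_2-\xi_2dt_1)^2-2\,dz_1(dt_2-\xi_2dt_1)-\frac{2B}\Delta\,(dt_2-\xi_1dt_1)^2-\frac{\Delta}{2B}\,dz_2^2 .$$
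With $\varpi=(1-x^2)(1+y^2)$ we have
$$\Delta=\frac{x^2+y^2}\varpi,\qquad dt_2-\xi_2dt_1=\frac{d\tau+y^2d\phi}{1+y^2},\qquad dt_2-\xi_1dt_1=\frac{d\tau-x^2d\phi}{1-x^2}.$$
So $\varpi(1-\epsilon xy)^{-2}g_0$ is the metric (5.1), with $\mathcal Q$ and $\mathcal P$ replaced by $2A(1-x^2)^2$ and $2B(1+y^2)^2$. It is central, because the conformal factor depends only on $z_1,z_2$. The leaf $c=0$ is $(U,g)$.

On the other leaves, $\mathcal Q$ and $\mathcal P$ are changed by $k_c(x^2)$ and $k_c(-y^2)$, where
$$k_c(s)=(1-s)\big[(c_2+2c_1)+(c_2-2c_1)s\big].$$
This polynomial has degree at most two, so the change preserves (5.2). Q.E.D.

**Note 5.1:** The functions $\mathcal Q$ and $\mathcal P$ in Theorem 5.1 are arbitrary, so the charged black holes are included. In all these models the spacetime coordinates commute among themselves. They fail to commute with their differentials, and the Killing coordinates $t_j$ are conjugate to the parameters $c_j$.

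## Appendix A. Spinor algebra

**Lemma A.1:** *Suppose $T\in\mathfrak g_{\mathbf C}\otimes\mathfrak g_{\mathbf C}$ maps $\theta\otimes\theta$ to a multiple of $\eta$ for every $\theta$. Then $T$ is a combination of $t_L-\frac12\mathbf 1\otimes\mathbf 1$ and $t_R-\frac12\mathbf 1\otimes\mathbf 1$.*

*Proof:* The tensors $\theta\otimes\theta$ span $(\mathrm{Sym}^2S\otimes\mathrm{Sym}^2S')\oplus(\wedge^2S\otimes\wedge^2S')$, and the second summand is $\mathbf C\eta$. The solutions $T$ form a submodule, so the components of type $(2,2)$ can be treated separately.

Such a component has the form $\sum M\otimes M'+\sum N'\otimes N$, with $M,N\in sl(S)$ and $M',N'\in sl(S')$. Apply it to $\theta\otimes\theta$ with $\theta=\mu\otimes\nu$. Project to $\mathrm{Sym}^2S\otimes\mathrm{Sym}^2S'$ and to $\wedge^2S\otimes\mathrm{Sym}^2S'$. This gives $\sum M\otimes M'\pm\sum N\otimes N'=0$, so both terms vanish.

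The rest of $T$ is the sum of an endomorphism of $S\otimes S$ and one of $S'\otimes S'$. Each must preserve the symmetric and alternating parts, and be scalar on the symmetric part. So $T$ is a combination of the identity and the flips $t_L+\frac12$ and $t_R+\frac12$. It must vanish on $\mathrm{Sym}^2S\otimes\mathrm{Sym}^2S'$, where both flips equal one. Q.E.D.

Let $m_k,m^k$ be bases of $sl(S)$ dual for the trace form. Then $t_L=\sum m_k\otimes m^k$, and we write $t_L\Psi=\sum m_k\Psi\otimes m^k$.

**Lemma A.2:** *(a) If $\sum W^i\otimes M_i\in(4,0)\otimes\mathfrak g_{\mathbf C}$ satisfies $\sum(M_i\theta)\lrcorner W^i=0$ for all $\theta$, its $sl(S')$ component vanishes.*

*(b) If $\sum\Phi^i\otimes M_i\in(3,1)\otimes\mathfrak g_{\mathbf C}$ satisfies $\sum(M_i\theta)\lrcorner\Phi^i(\theta)=0$ for all $\theta$, it equals $t_L\Psi-t_R\Psi+3\Psi\otimes\mathbf 1$ for some $\Psi\in(3,1)$.*

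*Proof:* Take $\theta=\mu\otimes\nu$ and pair the equation with $\nu$. In case (a) we get $\sum\partial_\mu W^i\,\langle M_i\nu,\nu\rangle=0$, summed over $sl(S')$. This is the claim.

In case (b), the space $(3,1)\otimes\mathfrak g_{\mathbf C}$ consists of $(3,3)$, $(5,1)$, $(1,1)$ and three copies of $(3,1)$. The first three contain no solutions:

* Pairing with $\nu$ gives $\sum\partial_\mu\Phi^i(\zeta;\nu)\langle M_i\nu,\nu\rangle=0$, which excludes $(3,3)$.
* Setting $\mu=\zeta$ after differentiating gives $\sum\langle M_i\zeta,\zeta\rangle\Phi^i(\zeta;\nu)=0$, which excludes $(5,1)$.
* An element of $(1,1)$ is $\sum\langle m^k\zeta,\zeta\rangle\,\ell(\zeta;\nu)\otimes m_k$, with $\ell$ bilinear. On it the left side of the equation is $5\langle\mu,\zeta\rangle^2\ell\,\nu$, which is nonzero.

A solution therefore has the form $t_L\Psi_1+t_R\Psi_2+\Psi_3\otimes\mathbf 1$. Consider the bilinear expression $\theta_1\lrcorner\Psi(\theta_2)$. Its restriction to either summand, $(2,2)$ or $(0,0)$, of $\mathrm{Sym}^2V$ determines $\Psi$.

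Between $\theta_1$ and the quartic $\Psi(\theta_2)$, contracted to a cubic, $t_L$ acts as $-3$ and $t_R$ as $0$. Between $\theta_1$ and $\theta_2$, both act as $\frac12$ on $(2,2)$ and as $-\frac32$ on $(0,0)$. Their action between $\theta_1$ and $\Psi$ is the difference of these values. The equation becomes
$$-\tfrac72\Psi_1-\tfrac12\Psi_2+\Psi_3=0,\qquad -\tfrac32\Psi_1+\tfrac32\Psi_2+\Psi_3=0 .$$
So $\Psi_2=-\Psi_1$ and $\Psi_3=3\Psi_1$. Q.E.D.

**Lemma A.3:** *Let the quartic $W$ not be divisible by the cube of a linear form, and let $\Phi\in(3,1)$. The set of $\theta\in V_{\mathbf C}$ for which $W+\Phi(\theta)$ is a fourth power has codimension at least two. If $\Phi\neq0$, the generic $\Phi(\theta)$ is not a fourth power.*

*Proof:* The case $\Phi=0$ is clear. Otherwise the image $I$ of $\Phi$ consists of the quartics $\ell_0\Phi^0+\ell_1\Phi^1$. Here $\ell_0,\ell_1$ are arbitrary linear forms, and $\Phi^0,\Phi^1$ are the two cubic components of $\Phi$. So $2\le\dim I\le4$.

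The fourth powers form an irreducible two-dimensional cone $\Gamma$ that spans all quartics. It therefore contains no plane, which gives the last claim. It also meets $W+I$ in dimension at most one, which suffices if $\dim I\geq3$.

If $\dim I=2$, then $I$ consists of the multiples of one cubic, and we must show that $\Gamma\cap(W+I)$ is finite. If that cubic is not a cube, then $\Gamma\cap I=\{0\}$, so the projection of $\Gamma$ along $I$ has finite fibres.

If the cubic is $\zeta_1^3$, we must solve $(a\zeta_0+b\zeta_1)^4\equiv W$ modulo $\zeta_1^3$. The hypothesis on $W$ forces $a\ne0$. Then $a^4$ and $a^3b$ are prescribed, which leaves finitely many solutions. Q.E.D.

## References

[1] P. Aschieri, L. Castellani and A. M. Scarfone, Eur. Phys. J. C7 (1999) 159, q-alg/9709032.

[2] L. Castellani, *The Lagrangian of q-Poincaré gravity*, hep-th/9402033.

[3] G. Bimonte, R. Musto, A. Stern and P. Vitale, *Hidden quantum group structure in Einstein's general relativity*, hep-th/9707153.

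[4] P. Aschieri, C. Blohmann, M. Dimitrijević, F. Meyer, P. Schupp and J. Wess, Class. Quantum Grav. 22 (2005) 3511.

[5] P. Schupp and S. Solodukhin, arXiv:0906.2724; T. Ohl and A. Schenkel, arXiv:0906.2730. For recent work on the twisted Kerr metric see N. Herceg et al., arXiv:2611.30391.

[6] G. Fiore and J. Madore, math/9904027; B. L. Cerchiai, G. Fiore and J. Madore, math/0002007.

[7] E. Hawkins, *Noncommutative rigidity*, math/0211203; *The structure of noncommutative deformations*, math/0504232.

[8] E. J. Beggs and S. Majid, *Gravity induced from quantum spacetime*, arXiv:1305.2403; *Semiquantisation functor and Poisson-Riemannian geometry, I*, arXiv:1403.4231.

[9] M. Đurđević, q-alg/9605007; S. Majid, *Quantum and braided group Riemannian geometry*, q-alg/9709025. See also G. Gava, *On quantum G-structures*, arXiv:2607.05426.

[10] L. D. Faddeev, N. Yu. Reshetikhin and L. A. Takhtajan, Leningrad Math. J. 1 (1990) 193; N. Reshetikhin, Lett. Math. Phys. 20 (1990) 331.

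[11] A. Alekseev and Y. Kosmann-Schwarzbach, *Manin pairs and moment maps*, J. Diff. Geom. 56 (2000) 133.

[12] R. Penrose and W. Rindler, *Spinors and Space-Time*, Cambridge University Press, 1984 and 1986; A. Čap and J. Slovák, *Parabolic Geometries I*, AMS, 2009, Section 1.6.

[13] C. N. Kozameh, E. T. Newman and K. P. Tod, Gen. Rel. Grav. 17 (1985) 343.

[14] J. F. Plebański and M. Demiański, Ann. Phys. 98 (1976) 98. Our parameters follow D. Kubizňák and P. Krtouš, arXiv:0707.0409, eqs. (22)–(25) with $\omega=1$.

[15] G. E. Andrews, R. J. Baxter and P. J. Forrester, J. Stat. Phys. 35 (1984) 193; P. Etingof and A. Varchenko, Commun. Math. Phys. 205 (1999) 19.

[16] P. Etingof and V. Ostrik, Math. Res. Lett. 11 (2004) 103.

[17] K.-H. Ulbrich, Manuscripta Math. 59 (1987) 391; P. Schauenburg, *Hopf-Galois and bi-Galois extensions*, Fields Inst. Commun. 43 (2004) 469.

[18] A. Dimakis and J. Madore, J. Math. Phys. 37 (1996) 4647.
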